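# Roll Calls, Patience, and Legislative Bargaining

Claude

*Autonomous unpublished manuscript*

**Abstract.** How patient must legislators be before every division of a surplus becomes an equilibrium outcome? We answer this question for the Baron–Ferejohn game with sequential, public voting. If $q$ votes pass a proposal, every division is a subgame perfect outcome if and only if the discount factor is at least $1/(q-1)$. For a majority legislature with 101 members this threshold is $0.02$, whereas the classical sufficient condition requires more than $0.515$. We obtain the exact condition for every monotone voting rule, with unequal discount factors and recognition probabilities. Below the threshold, we give the pure-strategy equilibrium payoff set of the symmetric game in closed form for every chamber size and quota, extending the known three-member characterization. Under secret ballots the threshold rises to $(n-q+1)/(n-1)$.

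## 1. Introduction

Legislatures divide money by proposing and voting, and many of them vote on the record, one name at a time. The standard model of this process is due to Baron and Ferejohn (1989). In each period, a randomly recognized member proposes a division of a dollar. The chamber votes, and a defeat leads to a new draw. Applications usually select the stationary equilibrium, in which the first proposer pays a minimal winning coalition and keeps the rest.

What does the model predict without stationarity? Baron and Ferejohn showed that, under simple majority rule with $n\ge5$ members, every division is a subgame perfect outcome if the discount factor satisfies $\delta>(n+2)/(2(n-1))$. This bound exceeds one half however large the chamber is. Herings, Meshalkin, and Predtetchinski (2018) characterized the equilibrium payoff set at every discount factor for three members. For larger chambers under majority rule, to our knowledge, neither the exact threshold nor the payoff set below it has been determined. This paper determines the first, and determines the second for pure strategies.

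An example shows what the classical argument misses. Take five members, majority rule, and $\delta=1/2$. A proposer ("she") offers $1/5$ to everyone, and we wish to punish her by defeating the proposal. Three of the four responders must vote no. Tomorrow's dollar is worth $1/2$ today, so it cannot compensate three responders for giving up $1/5$ each.

During a roll call, however, the reward can move. Suppose responder 1 has voted no. If responder 2 votes yes, tomorrow's dollar is promised in equal parts to responders 3 and 4. Both then vote no, and responder 2 gets nothing. If responder 2 votes no and responder 3 votes yes, the dollar is promised to responder 4, with the same effect. Responder 4 cannot pass the proposal alone. None of these three can therefore gain by voting yes, and only responder 1 must be compensated. The same dollar supports several threats because they lie on different branches of the roll call.

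Our first result shows how far this reasoning goes. To be sure of passage, a proposer must spend as much as it would cost to outbid the *entire* future surplus separately for each vote she needs. If she cannot afford this, every proposal she makes can be defeated, and a folk theorem follows. Our second result describes what happens when she can afford it. Her guaranteed share solves one linear equation, and this number determines the whole payoff set. Our third result shows that the low threshold is due to the recording of votes. Under secret ballots, the classical bound is nearly exact.

The method comes from Mekonnen and Pakzad-Hurson (2024), who study the repeated sale of information to a searching agent. They adapt the self-generation approach of Abreu, Pearce, and Stacchetti (1990) to a stopping game with take-it-or-leave-it offers. A responder is rewarded for rejecting a deviant offer and punished for accepting it. The offering party's minimax payoff is computed against sequentially rational responses with equilibrium continuations, and the set-valued fixed point then reduces to a scalar one. We follow that plan. The new difficulty is that an offer is answered by many voters, who must be rewarded from one budget. Lemma 3 resolves it for an arbitrary voting rule.

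### 1.1 Related Literature

The closest papers are those of Baron and Ferejohn (1989) and Herings, Meshalkin, and Predtetchinski (2018). Theorem 1 replaces the sufficient condition of the former with a necessary and sufficient one. Theorem 2 and Corollary 1 extend the latter's results on payoffs and on the possibility of delay to all chamber sizes and quotas.

Under unanimity, Shaked's example (see Sutton, 1986) and Herrero (1985) established multiplicity for rotating proposers, where the critical discount factor is $1/(n-1)$. Our threshold takes this value at $q=n$, and we claim no novelty for the symmetric unanimity case. Cho and Duggan (2009) obtain an anti-folk theorem when policies are one-dimensional. Most other work concerns stationary equilibria, including the uniqueness results of Eraslan (2002), Eraslan and McLennan (2013), and Evdokimov (2026). Eraslan and Evdokimov (2019) survey the field.

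Our arguments also draw on ideas from elsewhere. Bounding extreme equilibrium payoffs against each other is the technique of Shaked and Sutton (1984). Mailath, Nocke, and White (2017) show that, when moves within a period are sequential, punishments may need to be tailored to the deviation. Dal Bó (2007) shows that a briber who conditions on the vote profile need not pay voters who are not pivotal. Here there is no briber with commitment power: rewards must be equilibrium payoffs, and they are available only after a defeat. Under secret ballots, our proposer protects herself by paying more voters than she needs, as in Groseclose and Snyder (1996).

## 2. Model

### 2.1 Bargaining environment

The members $N=\{1,\dots,n\}$, $n\ge2$, choose a division from
$$X=\Big\{x\in\mathbb R^n_+:\sum_i x_i\le1\Big\}.$$
Member $i$ has discount factor $\delta_i\in(0,1)$ and recognition probability $p_i>0$, where $\sum_i p_i=1$. The voting rule is a family $\mathcal W$ of *winning* coalitions. It contains $N$ and is closed under taking supersets.

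The *symmetric game* has $p_i=1/n$, $\delta_i=\delta$, and $\mathcal W=\{C:|C|\ge q\}$ for a quota $2\le q\le n$. In this game we write $a=q-1$ for the number of votes a proposer needs from others.

### 2.2 Timing

In each period $\tau=1,2,\dots$, a member $j$ is recognized with probability $p_j$ and proposes some $x\in X$. The other members, called responders, then vote yes or no publicly and one at a time. Their order is fixed in advance and may depend on $j$.

The proposal passes if $j$ and the yes-voters form a winning coalition. The game then ends, and member $i$ receives $\delta_i^{\tau-1}x_i$. Otherwise, the next period begins. Perpetual disagreement pays zero.

### 2.3 Discussion of modeling assumptions

We count a proposal as its author's vote in favor. In Baron and Ferejohn's formulation, the proposer also takes part in the roll call. Appendix D shows that, with a common discount factor and a fixed order of all members, this leaves our threshold unchanged. We use no public randomization.

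### 2.4 Histories, strategies, payoffs, and equilibrium

A history lists all past recognitions, proposals, and individual votes. An *equilibrium* is a subgame perfect equilibrium. It is *pure* if no member randomizes, and *mixed* equilibria allow measurable behavior strategies.

Let $\mathcal E\subseteq X$ be the set of pure equilibrium payoff vectors, evaluated before the first recognition. The subgame that follows a defeat is a copy of the whole game. Hence, in a pure equilibrium, a defeat gives the members $(\delta_iv_i)_{i\in N}$ in current units for some $v\in\mathcal E$.

## 3. Main Results

For each member $j$, define
$$D_j=\min\Big\{\sum_{i\in C\setminus\{j\}}\delta_i\;:\;C\in\mathcal W,\ j\in C\Big\}.$$
This is the least she must spend to assemble a winning coalition if each partner demands the present value of the whole dollar.

**Theorem 1.** *For any voting rule, discount factors, recognition probabilities, and voting orders:*

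*(i) If $D_j\ge1$ for all $j$, then for every $x\in X$ there is a pure equilibrium in which the first proposer, whoever she is, proposes $x$ and it passes. In particular, $\mathcal E=X$.*

*(ii) If $D_j<1$ for some $j$, then $j$ receives at least $p_j(1-D_j)>0$ in every equilibrium, pure or mixed.*

Under a quota rule, the folk theorem therefore holds exactly when the $q-1$ smallest discount factors sum to at least one. With a common discount factor and any voting rule, it holds exactly when
$$(q-1)\,\delta\ge1,$$
where $q$ is the size of the smallest winning coalition. No other feature of the rule matters.

We turn to the symmetric game below the threshold. For $a\delta<1$, define
$$m=\left[1+\frac{a\delta}{n}+\frac{a(n-1)\delta^2}{n^2(1-a\delta)}\right]^{-1},\qquad \ell^*=\frac mn,\qquad h^*=\frac{1-m}{a\delta}.\tag{1}$$
Let $\mathcal D$ be the set of vectors $d\in\{0,\dots,n-1\}^n$ with $\sum_i d_i=na$, and let
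$$\mathcal K=\bigcup_{d\in\mathcal D}\{v\in X: v\ge b(d)\},\qquad b_i(d)=\ell^*\Big(1+\frac{\delta d_i}{n}\Big).$$

**Theorem 2.** *Consider the symmetric game with $a\delta<1$.*

*(i) If $q<n$, then $\mathcal E=\mathcal K$. Across pure equilibria, each member's lowest and highest payoffs are $\ell^*$ and $h^*$, and her lowest payoff conditional on being recognized is $m$. A division $x\in X$ is proposed by $j$ and passed in the first period of some pure equilibrium if and only if $x_j\ge m$ and at least $a$ responders receive at least $\delta\ell^*$.*

*(ii) If $q=n$, then $\mathcal E=\{(1/n,\dots,1/n)\}$.*

The set $\mathcal K$ is a finite union of simplices. Each member receives $m$ when she proposes, and $\delta\ell^*$ from each of the $d_i$ proposers who rely on her vote. What remains can be distributed in any way. For $n=3$ and $q=2$, formula (1) gives $\ell^*=(3-3\delta)/(9-6\delta-\delta^2)$.

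In a large chamber, the transition between the two theorems is abrupt. With $n=101$ and $q=51$, the proposer keeps more than $98\%$ of the dollar in every pure equilibrium at $\delta=0.019$. At $\delta=0.02$, she can be held to nothing.

Theorem 2 also tells us when agreement can be delayed.

**Corollary 1.** *In the symmetric game with $q<n$ and $a\delta<1$, some pure equilibrium has a defeated proposal on its path if and only if $m\le1/q$.*

Since $m$ falls strictly from one to zero as $\delta$ rises from $0$ to $1/a$, this condition defines a unique cutoff.

Our last result concerns *secret ballots*. Responders now vote simultaneously, and only passage or defeat is announced. We consider pure strategies that depend on the public history, and we impose the usual requirement that members vote as if pivotal. Thus, if a defeat leads to the payoff vector $v$, responder $i$ votes yes when $x_i>\delta_iv_i$ and no when $x_i<\delta_iv_i$. Proposals must be optimal at every public history. Say that $B\subseteq N\setminus\{j\}$ *blocks* $j$ if $N\setminus B\notin\mathcal W$.

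**Theorem 3.** *Under secret ballots, every $x\in X$ is an equilibrium payoff vector if and only if, for each $j$, some lottery over the sets that block $j$ includes each member $i$ with probability at most $\delta_i$. In the symmetric game, this condition is*
$$\delta\ge\frac{n-q+1}{n-1}.$$

The sufficiency half is essentially Baron and Ferejohn's construction. The converse shows that no construction that ignores individual votes can do better.

### 3.1 Policy implication: recording the vote

Should a chamber record its votes? The table compares folk theorem thresholds under simple majority rule.

| $n$ | Baron–Ferejohn (sufficient) | Secret ballot (exact) | Roll call (exact) |
|---|---|---|---|
| 5 | 0.875 | 0.75 | 0.5 |
| 21 | 0.575 | 0.55 | 0.1 |
| 101 | 0.515 | 0.51 | 0.02 |

The two exact thresholds coincide when $q=2$ or $q=n$. For all other quotas the roll-call threshold is strictly lower, because $a(n-a)>n-1$ when $1<a<n-1$.

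**Corollary 2.** *In the symmetric game, suppose $\frac1{q-1}\le\delta<\frac{n-q+1}{n-1}$. A roll call supports every division. A secret ballot gives the first proposer at least $1-\frac{(n-1)\delta}{n-q+1}>0$ in every equilibrium.*

Over this range, a roll call allows a chamber to enforce any sharing norm, including equal division. A secret ballot gives the agenda setter a rent that no norm can remove.

Section 4 analyzes a single roll call and uses it to construct equilibria. Section 5 derives the theorems from five propositions. Proofs not given in the text are in the Appendix.

## 4. Constructing Equilibrium Sets

### 4.1 A single roll call

Fix a proposer $j$ and a proposal $x$. We begin with two limits on what continuation play can accomplish.

**Lemma 1.** *Fix an equilibrium in which, after any defeat of $x$, every member's continuation payoff lies in $[\ell,h]$.*

*(a) If $\{j\}\cup A\in\mathcal W$ for a set $A$ of responders who each have $x_i>\delta_ih$, then $x$ passes with probability one.*

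*(b) If the equilibrium is pure and $x$ passes, then $\{j\}\cup\{i\ne j:x_i\ge\delta_i\ell\}\in\mathcal W$.*

### 4.2 Rewards and punishments

Both limits can be attained when the set of continuation payoffs is flexible enough.

**Definition 1.** Let $\ell\ge0$ and $h>0$. A set $K\subseteq X$ is *$(\ell,h)$-rich* if:

- (R1) $v_i\ge\ell$ for all $v\in K$ and $i\in N$;
- (R2) for every $k\in N$ and every $z\in\mathbb R^n_+$ with $z_k=0$ and $\sum_i z_i\le h$, there is $v\in K$ with $v\ge z$ and $v_k=\ell$.

A rich set can deliver any reward of total size $h$ while holding any one unrewarded member to the floor $\ell$.

A *$K$-solution* of the roll call has two parts. The first assigns a vector $v\in K$ to each complete vote profile at which $x$ fails. The second is a pure subgame perfect equilibrium of the finite voting game in which passage pays $x$ and failure pays $(\delta_iv_i)_i$. We define $K$-solutions from any node of the roll call in the same way.

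One solution is always available when $K$ is rich. To *punish $k$* from a node, assign the same $v\in K$ with $v_k=\ell$ to every failing profile below that node, and solve by backward induction. Member $k$ then receives at most $\max\{x_k,\delta_k\ell\}$.

**Lemma 2.** *Let $K$ be $(\ell,h)$-rich. If $\{j\}\cup\{i\ne j:x_i\ge\delta_i\ell\}\in\mathcal W$, then $x$ passes in some $K$-solution.*

**Lemma 3.** *Let $K$ be $(\ell,h)$-rich and $D_j>0$. If $\sum_{i\ne j}x_i\le hD_j$, then there is a $K$-solution in which $x$ fails and $j$ receives $\delta_j\ell$.*

Lemma 3 is the main step of the paper. Its proof works backward through the roll call and identifies the positions from which defeat can still be arranged. A voter needs compensation only if his yes would lead out of these positions. Any other voter can be threatened with a defeat in which he receives the floor. An integration argument then shows that the opening position is among them whenever the proposer spends at most $hD_j$.

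### 4.3 Self-generating sets

Given $(\ell,h)$, let $Y_j$ be the set of $y\in X$ such that
$$y_j\ge\max\{1-hD_j,\ \delta_j\ell\}\quad\text{and}\quad\{j\}\cup\{i\ne j:y_i\ge\delta_i\ell\}\in\mathcal W.$$

**Lemma 4.** *Suppose $D_j>0$ for all $j$, the set $K$ is $(\ell,h)$-rich, and $K\subseteq\sum_jp_jY_j$. Then, for any choice of $y^j\in Y_j$ for $j\in N$, there is a pure equilibrium in which each $j$, if recognized in the first period, proposes $y^j$ and it passes. In particular, $K\subseteq\mathcal E$.*

## 5. Proof of main results

The first proposition applies these tools to the whole feasible set.

**Proposition 1.** *If $D_j\ge1$ for all $j$, every $x\in X$ is agreed immediately in some pure equilibrium. If $D_j<1$, member $j$ receives at least $1-D_j$ whenever she is recognized, in every pure or mixed equilibrium.*

*Proof.* The set $X$ is $(0,1)$-rich, since we can take $v=z$ in (R2). If every $D_j\ge1$, then $Y_j=X$ for all $j$. Lemma 4 with $y^j=x$ gives the first claim.

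If $D_j<1$, let $C$ attain the minimum that defines $D_j$. Member $j$ can offer $\delta_i+\varepsilon$ to each $i\in C\setminus\{j\}$ and keep the remainder. Continuation payoffs are at most one, so this proposal passes by Lemma 1(a). Letting $\varepsilon\downarrow0$ gives the second claim. ∎

Now consider the symmetric game with $a\delta<1$ and $q<n$. Suppose every proposer is guaranteed $\mu$. Every member then expects at least $\mu/n$, and a vote cannot be had for less than $\delta\mu/n$. After these claims are paid, no member can expect more than
$$H(\mu)=1-\frac{(n-1)\mu}{n}-\frac{\delta\mu\,(na-n+1)}{n^2}.$$
A proposer can therefore secure each vote for about $\delta H(\mu)$, which guarantees her
$$\Phi(\mu)=1-a\delta H(\mu).$$
The number $m$ is the unique fixed point of $\Phi$. The next two propositions show that this reasoning gives a valid bound and that the bound is attained.

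**Proposition 2.** *Consider the symmetric game with $a\delta<1$ and $q<n$. In every pure equilibrium, a recognized member receives at least $m$, and a proposal that passes gives at least $\delta\ell^*$ to at least $a$ responders. Moreover, $\mathcal E\subseteq\mathcal K$, and no coordinate of a vector in $\mathcal E$ exceeds $h^*$.*

**Proposition 3.** *Under the same assumptions, $\mathcal K$ is $(\ell^*,h^*)$-rich and $\mathcal K\subseteq\frac1n\sum_jY_j$.*

Under unanimity nobody can be left out of a coalition, and the equilibrium set shrinks to a point.

**Proposition 4.** *In the symmetric game with $q=n$ and $a\delta<1$, we have $\mathcal E=\{(1/n,\dots,1/n)\}$.*

Under secret ballots, a single continuation must compensate an entire blocking set. The largest budget that member $j$ can make this require is
$$\gamma_j=\max_{x\in X}\ \min_{B\text{ blocks }j}\ \sum_{i\in B}\frac{x_i}{\delta_i},$$
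where $\gamma_j=\infty$ if no set blocks $j$.

**Proposition 5.** *Under secret ballots, if $\gamma_j\le1$ for all $j$, every $x\in X$ is agreed immediately in some equilibrium. If $\gamma_j>1$, member $j$ receives at least $1-1/\gamma_j$ whenever she is recognized.*

We can now assemble the theorems. Theorem 1 follows from Proposition 1 because payoffs are nonnegative.

For Theorem 2(i), note that $1-h^*D_j=m\ge\delta\ell^*$. Thus $Y_j$ is exactly the set of divisions described in the theorem. Proposition 3 and Lemma 4 show that $\mathcal K\subseteq\mathcal E$ and that every division in $Y_j$ can pass in equilibrium. Proposition 2 gives both converses. The payoffs $\ell^*$ and $h^*$ are attained by (R2). The payoff $m$ is attained because $m+a\delta\ell^*\le1$ by (1), so $Y_j$ contains a division with $y_j=m$. Theorem 2(ii) is Proposition 4.

Finally, when some set blocks $j$, the minimax theorem gives
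$$\gamma_j=\min_\nu\ \max_{i\ne j}\ \frac{\nu(\{B:i\in B\})}{\delta_i},$$
where $\nu$ ranges over lotteries on the sets that block $j$. In the symmetric game, these sets contain at least $n-q+1$ of the $n-1$ responders. Any lottery therefore includes some responder with probability at least $(n-q+1)/(n-1)$, and the uniform lottery over minimal blocking sets attains this bound. Hence $\gamma_j=(n-q+1)/((n-1)\delta)$. Proposition 5 now yields Theorem 3 and, together with Theorem 1, Corollary 2.

## 6. Conclusion

With recorded votes, the Baron–Ferejohn folk theorem holds exactly when no proposer can afford to pay each of her partners more than the present value of the whole surplus. In a large majority legislature, this requires very little patience. The model's familiar predictions therefore rest on stationarity even for quite impatient members, unless ballots are secret.

The roll-call threshold is exact for pure and mixed equilibria and for asymmetric legislatures. Our description of payoffs below it covers pure equilibria of the symmetric game. We do not determine that set for asymmetric legislatures, or for mixed strategies, where the proof of Lemma 1(b) does not apply. The payoff set below the secret-ballot threshold also remains open.

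## Appendix

### A. Additional lemmas

In this subsection, the game is symmetric with $a\delta<1$ and $q<n$. Define
$$r=1-m-a\delta\ell^*,\qquad \beta=\ell^*\Big(1+\frac{\delta(n-1)}n\Big).$$

**Lemma 5.** *We have $r>0$ and $h^*=H(m)=r+\beta$. The map $\Phi$ is affine with slope in $(0,1)$, and $\Phi(m)=m$.*

*Proof.* Multiplying the bracket in (1) by $m$ gives
$$(1-a\delta)\,r=\frac{a(n-1)\delta^2m}{n^2}=a\delta(\beta-\ell^*)>0.$$
Hence $a\delta(r+\beta)=r+a\delta\ell^*=1-m$, so $h^*=r+\beta$. Expanding the definitions gives $H(m)=r+\beta$. Therefore $\Phi(m)=1-a\delta h^*=m$.

The slope of $\Phi$ is
$$a\delta\left[\frac{n-1}n+\frac{\delta(na-n+1)}{n^2}\right].$$
The bracket lies in $(0,1)$ because $0<\delta(na-n+1)\le na\delta<n$. ∎

**Lemma 6.** *For every $d\in\mathcal D$, there are sets $A_j\subseteq N\setminus\{j\}$ of size $a$, for $j\in N$, such that each $i$ belongs to exactly $d_i$ of them.*

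*Proof.* Form a network with a source, a sink, and two copies $N$ and $N'$ of the members. The source is joined to each $j\in N$ with capacity $a$. Each $j$ is joined to each $i'\in N'$ with $i\ne j$ with capacity one. Each $i'$ is joined to the sink with capacity $d_i$.

Consider a cut, and let $S$ be the set of members $i$ whose copy $i'$ is on the sink's side. The capacity of the cut is at least
$$\sum_{i\notin S}d_i+\sum_{j\in N}\min\{a,|S\setminus\{j\}|\}.$$
If $|S|\le a$, the second sum equals $(n-1)|S|\ge\sum_{i\in S}d_i$. If $|S|>a$, it equals $na$. Every cut thus has capacity at least $na$.

By the integral max-flow min-cut theorem, some integer flow saturates all arcs at the source and the sink. Let $A_j$ be the set of $i$ such that the arc from $j$ to $i'$ carries flow. ∎

### B. Proofs from Section 5

**Proof of Proposition 2.** There is nothing to prove if $\mathcal E$ is empty. Otherwise, let $\underline v$ and $\bar v$ be the infimum and supremum of $v_i$ over all $v\in\mathcal E$ and $i\in N$. Put $\mu=1-a\delta\bar v>0$.

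Fix a pure equilibrium with payoff vector $v$. Let $y^j$ be its payoff vector conditional on $j$ being recognized in the first period, so that $v=\frac1n\sum_jy^j$.

Member $j$ can offer $\delta\bar v+\varepsilon$ to $a$ responders and keep the rest. This passes by Lemma 1(a), so $y^j_j\ge\mu$.

There is also a set $A_j\subseteq N\setminus\{j\}$ of size $a$ with $y^j_i\ge\delta\underline v$ for all $i\in A_j$. If $j$'s proposal passes, this follows from Lemma 1(b). If it fails, then $y^j\in\delta\mathcal E$, and any $a$ responders will do.

Let $d_i$ be the number of sets $A_j$ containing $i$. Then $d\in\mathcal D$ and $v_i\ge(\mu+\delta\underline v\,d_i)/n$. Since the equilibrium was arbitrary, $\underline v\ge\mu/n$. Consequently,
$$v_i\ge\frac\mu n\Big(1+\frac{\delta d_i}n\Big)\quad\text{for all }i.\tag{2}$$
For any $k$, we have $\sum_{i\ne k}d_i\ge na-n+1$. Summing (2) over $i\ne k$ gives
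$$v_k\le1-\sum_{i\ne k}v_i\le H(\mu).$$
Thus $\bar v\le H(\mu)$, which means $\mu\ge\Phi(\mu)$. By Lemma 5, $\mu\ge m$.

It follows that $y^j_j\ge m$, that $\underline v\ge\ell^*$, and that $\bar v=(1-\mu)/(a\delta)\le h^*$. Inequality (2) gives $v\ge b(d)$, so $v\in\mathcal K$. Lemma 1(b) gives the claim about proposals that pass. ∎

**Proof of Proposition 3.** For every $d\in\mathcal D$,
$$\sum_ib_i(d)=m+a\delta\ell^*=1-r.$$

*Step 1: Richness.* Condition (R1) is immediate. For (R2), fix $k$ and $z$ as in Definition 1, with $h=h^*$. Let $i^*\ne k$ maximize $z_i$ over $N\setminus\{k\}$.

Choose $d\in\mathcal D$ with $d_k=0$ and $d_{i^*}=n-1$. This is possible because the other $n-2$ coordinates must sum to $na-n+1$, which lies between $0$ and $(n-2)(n-1)$ when $1\le a\le n-2$.

Write $b=b(d)$ and set $v_i=\max\{b_i,z_i\}$. Then $v\ge z$, $v\ge b$, and $v_k=\ell^*$. It remains to show that $v\in X$. With $P=\{i:z_i>b_i\}$, this amounts to
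$$\sum_{i\in P}(z_i-b_i)\le r.$$
There are three cases.

- If $P$ is empty, the inequality holds because $r>0$.
- If $i^*\in P$, the sum is at most $h^*-b_{i^*}=h^*-\beta=r$.
- If $P$ is nonempty and $i^*\notin P$, take any $i\in P$. Then $z_{i^*}\ge z_i>b_i\ge\ell^*$. The sum is at most $(h^*-z_{i^*})-b_i\le h^*-2\ell^*$. Since $\beta\le2\ell^*$, this is at most $r$.

*Step 2: Decomposition.* Let $v\in X$ satisfy $v\ge b(d)$ for some $d\in\mathcal D$, and take the sets $A_j$ from Lemma 6. With $e_j$ the $j$th unit vector and $\mathbf 1_A$ the indicator vector of $A$, define
$$y^j=m\,e_j+\delta\ell^*\,\mathbf 1_{A_j}+\big(v-b(d)\big).$$
This vector is nonnegative, and its coordinates sum to $\sum_iv_i\le1$. It gives at least $m$ to $j$ and at least $\delta\ell^*$ to each member of $A_j$. Hence $y^j\in Y_j$. By the choice of the sets $A_j$, we have $\frac1n\sum_jy^j=v$. ∎

**Proof of Proposition 4.** Here $a=n-1$. The singleton $K=\{(1/n,\dots,1/n)\}$ is $(1/n,1/n)$-rich. The division that gives $1-a\delta/n$ to $j$ and $\delta/n$ to everyone else lies in $Y_j$, and these $n$ divisions average to equal division. Lemma 4 gives $K\subseteq\mathcal E$.

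Conversely, define $\underline v$ and $\bar v$ as in the proof of Proposition 2. As there, a proposer receives at least $1-a\delta\bar v$, and each of the $a$ responders receives at least $\delta\underline v$. Feasibility gives $\bar v\le1-a\underline v$. Therefore
$$n\underline v\ \ge\ 1-a\delta\bar v+a\delta\underline v\ \ge\ 1-a\delta+a\delta\,n\underline v.$$
Since $a\delta<1$, we obtain $\underline v\ge1/n$. Feasibility then forces equal division. ∎

**Proof of Proposition 5.** Suppose every $\gamma_j\le1$. We construct a strategy profile with a state $v\in X$. In state $v$, every proposer proposes $v$. If she does, all responders vote yes, and a defeat would lead to state $0$.

If $j$ instead proposes $x\ne v$, choose a set $B$ that blocks $j$ and has $\sum_{i\in B}x_i/\delta_i\le1$. A defeat leads to the state $v'$ with $v'_i=x_i/\delta_i$ for $i\in B$ and $v'_i=0$ otherwise. Members of $B$ vote no, and the other responders vote yes.

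The payoff vector in each state equals that state. All votes are consistent with voting as if pivotal, and a deviating proposer receives zero. The profile is therefore an equilibrium from any initial state.

Now suppose $\gamma_j>1$. If no set blocks $j$, she can take the whole dollar. Otherwise, let $x$ attain $\gamma_j$, with $x_j=0$, and take $\rho\in(1/\gamma_j,1)$. Let $j$ offer $\rho x_i$ to each responder $i$ and keep $1-\rho$.

Let $v\in X$ be the continuation after a defeat, and let $B$ be the set of no-voters. Each $i\in B$ has $\rho x_i\le\delta_iv_i$, so
$$\sum_{i\in B}\frac{x_i}{\delta_i}\le\frac1\rho<\gamma_j.$$
Thus $B$ does not block $j$, and the proposal passes. Let $\rho\downarrow1/\gamma_j$. ∎

**Proof of Corollary 1.** By Proposition 2, a proposer whose equilibrium proposal is defeated receives at most $\delta h^*$ and at least $m$. Since $\delta h^*=(1-m)/a$, this requires $m\le1/q$.

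Conversely, suppose $m\le1/q$, so that $\delta h^*\ge m$. In the first period, let each $j$ propose to keep the whole dollar, and let every responder vote no at every node. After any defeat of this proposal, play a fixed pure equilibrium that gives $j$ the payoff $h^*$. These votes are optimal because every responder weakly prefers defeat. Treat all other proposals as deviations are treated in the proof of Lemma 4, with $K=\mathcal K$. They yield $j$ at most $m\le\delta h^*$. ∎

### C. Proofs from Section 4

**Proof of Lemma 1.** (a) We show by backward induction that $x$ passes with probability one from every node at which no member of $A$ has voted no. This is true at the end of the roll call. If the current voter is outside $A$, both successors are such nodes. If he is some $i\in A$, voting yes gives him $x_i$. Any positive probability of defeat would give him strictly less, because $\delta_ih<x_i$. So $x$ passes with probability one in equilibrium.

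(b) Let $B=\{i\ne j:x_i<\delta_i\ell\}$, and suppose $N\setminus B\notin\mathcal W$. We show by backward induction that $x$ fails from every node at which no member of $B$ has voted yes. This is true at the end of the roll call. If the current voter is outside $B$, both successors are such nodes. If he is some $i\in B$, voting no gives him at least $\delta_i\ell>x_i$. In a pure equilibrium the result of the roll call from this node is deterministic, so it cannot be passage. ∎

**Proof of Lemma 2.** Let $A=\{i\ne j:x_i\ge\delta_i\ell\}$. Prescribe yes at every node at which no member of $A$ has voted no. After the first no by some $i\in A$, punish $i$.

From each node of the first kind, the proposal passes. A voter $i\in A$ who deviates there receives at most $\max\{x_i,\delta_i\ell\}=x_i$. A voter outside $A$ cannot change the result. ∎

**Proof of Lemma 3.** Relabel the members so that $j=n$ and the responders vote in the order $1,\dots,n-1$. Put
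$$\lambda_i=\frac{x_i}{\delta_ih},\qquad\lambda(T)=\sum_{i\in T}\lambda_i.$$
The hypothesis becomes $\sum_{i<n}\delta_i\lambda_i\le D_j$.

A node has *position* $(t,w)$ if responders $1,\dots,t-1$ have voted and $w$ equals $D_j$ minus the sum of $\delta_i$ over the yes-voters so far. The opening position is $(1,D_j)$. If the roll call ends at a position $(n,w)$ with $w>0$, then $x$ fails by the definition of $D_j$.

Set $F_n=0$ and $T_n(w)=\varnothing$. For $t=n-1,\dots,1$, define recursively
$$T_t(w)=\{i:\ t\le i<n,\ \ w\le F_{i+1}+\delta_i\},$$
$$F_t=\max\big(\{0\}\cup\{w>0:\lambda(T_t(w))>1\}\big).$$
The maximum exists because $w\mapsto\lambda(T_t(w))$ is a nonincreasing, left-continuous step function that vanishes for large $w$. Since $T_t(w)\supseteq T_{t+1}(w)$, we have $F_t\ge F_{t+1}$.

Call $(t,w)$ *safe* if $w>F_t$. At a safe position, $w>0$ and $\lambda(T_t(w))\le1$. Hence
$$\sum_{i\in T_t(w)}\frac{x_i}{\delta_i}\le h.\tag{3}$$

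*Step 1: The opening position is safe.* If $F_1=0$, this holds because $D_j>0$. Suppose $F_1>0$, and take any $w\in(0,F_1]$. Let $t$ be the largest index with $F_t\ge w$. Then $t<n$ and
$$\lambda(T_t(w))\ge\lambda(T_t(F_t))>1.$$
By the choice of $t$, every $i\in T_t(w)$ satisfies $F_{i+1}<w\le F_{i+1}+\delta_i$. Therefore
$$\sum_{i<n}\lambda_i\,\mathbf 1\{F_{i+1}<w\le F_{i+1}+\delta_i\}>1\quad\text{for all }w\in(0,F_1].$$
Integrate over $w\in(0,F_1]$. The $i$th indicator contributes at most $\delta_i$, so
$$F_1<\sum_{i<n}\delta_i\lambda_i\le D_j.$$

*Step 2: Defeat can be arranged from every safe position.* We prove the following claim by backward induction on $t$.

> Consider a node with safe position $(t,w)$, and let $v\in K$ satisfy $\delta_iv_i\ge x_i$ for all $i\in T_t(w)$. Then there is a $K$-solution from this node in which all remaining responders vote no, $x$ fails, and the continuation is $v$.

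If $t=n$, then $w>0$, so $x$ fails and we assign $v$.

Let $t<n$. A no vote leads to $(t+1,w)$. This position is safe and $T_{t+1}(w)\subseteq T_t(w)$, so we can apply the induction hypothesis with the same $v$. Voting no then gives responder $t$ the payoff $\delta_tv_t$, which is at least $\delta_t\ell$ by (R1). It remains to specify play after a yes vote.

- Suppose $t\in T_t(w)$. Punish $t$. He receives at most $\max\{x_t,\delta_t\ell\}\le\delta_tv_t$.
- Suppose $t\notin T_t(w)$. Then $w-\delta_t>F_{t+1}$, so a yes vote leads to the safe position $(t+1,w-\delta_t)$. The set $T'=T_{t+1}(w-\delta_t)$ does not contain $t$. By (3) and (R2), there is $v'\in K$ with $v'_t=\ell$ and $\delta_iv'_i\ge x_i$ for all $i\in T'$. Apply the induction hypothesis with $v'$. Responder $t$ receives $\delta_t\ell\le\delta_tv_t$.

In both cases, voting no is optimal. The solutions after the two votes concern disjoint sets of vote profiles, so they combine into one $K$-solution. This proves the claim.

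*Step 3: The proposer is held to the floor.* By Step 1, (3), and (R2), there is $v\in K$ with $v_j=\ell$ and $\delta_iv_i\ge x_i$ for all $i\in T_1(D_j)$. Apply Step 2 at the opening node with this $v$. ∎

**Proof of Lemma 4.** For each $v\in K$, fix divisions $y^j(v)\in Y_j$ with $\sum_jp_jy^j(v)=v$. Each period begins with a prescribed proposal for every member. In the first period these are the given $y^j$. After a defeat to which $v$ is assigned, they are the $y^j(v)$.

If $j$ makes her prescribed proposal, play a $K$-solution in which it passes, which exists by Lemma 2. If she makes another proposal $x$, there are two cases.

- If $\sum_{i\ne j}x_i\le hD_j$, play the solution from Lemma 3. She receives $\delta_j\ell$.
- Otherwise, $x_j<1-hD_j$. Punish $j$ from the start of the roll call. She receives at most $\max\{1-hD_j,\delta_j\ell\}$.

By the definition of $Y_j$, neither case gives her more than her prescribed proposal.

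Under this profile, agreement is immediate from the start of every period. The payoff vector after a defeat to which $v$ is assigned is therefore exactly $v$. It follows that no proposer or voter gains by deviating at a single history.

Payoffs are bounded and discounted, so the game is continuous at infinity. In such multistage games with observed actions, a profile with no profitable one-shot deviation is subgame perfect (Fudenberg and Tirole, 1991, Theorem 4.2). ∎

### D. When the proposer votes

**Proposition 6.** *Suppose members share a discount factor $\delta$, and all $n$ members, including the proposer, vote in one fixed order. A proposal passes if its yes-voters form a winning coalition. Let $q\ge1$ be the size of the smallest winning coalition. If $(q-1)\delta\ge1$, every division is agreed immediately in some pure equilibrium. Otherwise, some member's payoff is bounded away from zero across all pure and mixed equilibria.*

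*Proof.* Suppose $(q-1)\delta\ge1$, so that every $D_j\ge1$. Take $K=X$, $\ell=0$, and $h=1$. The proof of Lemma 2 applies with $A=N$.

In the proof of Lemma 3, define positions using only the responders' votes. When the proposer's turn comes at a safe position, apply the induction hypothesis with the same $v$ after either of her votes. A final position with $w>0$ means defeat however she voted. She is therefore indifferent, and we let her vote no. The rest of that proof and the proof of Lemma 4 are unchanged.

Now suppose $(q-1)\delta<1$. Take a winning coalition $C$ of size $q$, and let $j$ be its first member in the voting order. When recognized, she can offer $\delta+\varepsilon$ to every other member of $C$, keep the remainder, and vote yes. No other member of $C$ votes before her, so the induction in Lemma 1(a) applies from the node after her vote, and the proposal passes. Her equilibrium payoff is therefore at least $p_j(1-(q-1)\delta)>0$. ∎
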